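\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\pr}{\noindent{\bf\textit{Proof: }}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\title{\bf Fractional $BV$ smoothing effect\\ and Kolmogorov entropy\\ for difference schemes with a nonconvex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We show that first order difference schemes reproduce the optimal smoothing effect of one-dimensional scalar conservation laws, without any convexity assumption. The flux $f$ is smooth, with a finite degeneracy $p$, and the scheme is any E-scheme with numerical viscosity at most $1/2$. For bounded data, we prove that at positive times $f'(u)$ is bounded in $BV_{loc}$ and $u$ is bounded in $BV^{1/p}_{loc}$, uniformly in the mesh size $h$. The Kolmogorov $\eps$-entropy of the set of numerical solutions is then at most $C\eps^{-p}$ on every mesh, and it is of order $\eps^{-p}$ for small $\eps\geq h^{1/(2p)}$. This answers a question of Ancona, Basti and Camilli. For uniformly viscous schemes and $p\geq2$, this range of $\eps$ is sharp.
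\end{abstract}

\noindent{\bf AMS Classification}: 35L65, 35B65, 65M06, 41A46.

\medskip
\noindent{\bf Key words}: conservation laws, nonconvex flux, monotone schemes, E-schemes, generalized bounded variation, Kolmogorov entropy.

\section{Introduction}

The gain of regularity at positive times is a basic nonlinear feature of the scalar conservation law
\begin{equation}\label{scl}
\partial_t u+\partial_x f(u)=0 .
\end{equation}
For a uniformly convex flux, the one sided Lipschitz estimate of Oleinik \cite{O} and Lax \cite{L57} shows that bounded data give solutions in $BV_{loc}$.

When $f''$ vanishes, $BV$ has to be replaced by the space $BV^s$ of functions with finite $1/s$-variation. The right exponent is $s=1/p$, where $p-1$ is the largest order of a zero of $f''$. This was proved for convex fluxes in \cite{BGJ}. For nonconvex fluxes, Cheng \cite{Ch} obtained $f'(u)\in BV_{loc}$ under restrictions on the inflection points, see also \cite{Ja}. Marconi \cite{Ma} proved $f'(u)\in BV_{loc}$ and $u\in BV^{1/p}_{loc}$ for all smooth fluxes with $p$ finite.

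Lax \cite{L78} proposed to measure this compactness by the Kolmogorov $\eps$-entropy, and to use this quantity to assess the resolution of numerical methods. For exact solutions the entropy is of order $\eps^{-1}$ in the uniformly convex case \cite{DG,AGN12} and of order $\eps^{-p}$ for degenerate fluxes \cite{AGN19}.

Less is known for numerical solutions. The optimal estimates that we know of rest on a discrete one sided Lipschitz condition, which is available for particular schemes and a convex flux \cite{O,BO,GL}. Compensated compactness gives translation estimates with smaller exponents \cite{KT}. Recently, Ancona, Basti and Camilli \cite{ABC} used the one sided condition to prove the law $\eps^{-1}$ for monotone schemes, and they left open the case of nonconvex fluxes. The classical error estimates do not transfer the result from the equation to the scheme, because a bounded discrete datum may have a variation of order $1/h$.

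We solve this problem for the E-schemes of Osher \cite{Os}, under Tadmor's condition \cite{Ta} that the numerical viscosity is at most $1/2$. This class contains all three-point monotone schemes, with half of the usual time step.
\begin{itemize}
\item We bound $f'(u)$ in $BV_{loc}$ and $u$ in $BV^{1/p}_{loc}$, independently of the mesh size, of the datum and of the scheme (Theorem \ref{main}). To our knowledge, for general E-schemes this is new even for Burgers' equation.
\item We obtain the law $\eps^{-p}$ for the entropy of the set of numerical solutions (Theorem \ref{entropy}).
\item We find the scale $h^{1/(2p)}$ below which a uniformly viscous scheme loses this law (Theorem \ref{viscous}).
\end{itemize}
The proofs follow discrete extrema in time, a technique used by Yang \cite{Ya} and by LeFloch and Liu \cite{LL} to prove convergence. The principle that an oscillation needs room in order to survive is that of Marconi's length estimate \cite{Ma}. A scheme has no characteristics, so we measure this room by an area in space-time. We bound the area from below by a maximum principle for the discrete primitive.

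Section \ref{sE} presents the schemes and the tools. The smoothing effect and the decay for large time are proved in Section \ref{sS}. Section \ref{sK} is devoted to the entropy.

\section{E-schemes}\label{sE}

\subsection{Definition}

Let $K$ be a compact interval with nonempty interior, $f\in C^\infty(K)$ and $\Lambda=\max_K|f'|$. The mesh size is $h$, the time step is $\tau=\lambda h$, and $t_n=n\tau$. We consider the conservative scheme
\begin{equation}\label{scheme}
u_j^{n+1}=u_j^n-\lambda\,\bigl(F^n_{j+1/2}-F^n_{j-1/2}\bigr),\qquad j\in\Z,\quad n\geq0,
\end{equation}
and we set $u_h(t_n,x)=u_j^n$ for $x\in[(j-\frac12)h,(j+\frac12)h[$.

\begin{definition}[E-solution]
A solution of \eqref{scheme} with values in $K$ is an E-solution if $\lambda\Lambda\leq1/2$ and if, for all $j$ and $n$, the numbers $u=u_j^n$, $v=u_{j+1}^n$ and $F=F^n_{j+1/2}$ satisfy
\begin{gather}
(v-u)\,(F-f(k))\leq0\quad\mbox{for all $k$ between $u$ and $v$},\label{E}\\
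\lambda\,\bigl(|F-f(u)|+|F-f(v)|\bigr)\leq\tfrac12\,|v-u| .\label{CFL}
\end{gather}
An E-scheme is a rule which associates an E-solution with each datum $u^0\in K^\Z$.
\end{definition}

Under \eqref{E}, the left hand side of \eqref{CFL} equals $Q|v-u|$, where $Q=\lambda\,\frac{f(u)+f(v)-2F}{v-u}$ is the numerical viscosity. The flux $F$ may depend in any way on $j$, on $n$ and on the whole solution.

\begin{ex}[monotone schemes]\rm
Let $F=G(u,v)$, where $G$ is nondecreasing in $u$, nonincreasing in $v$, and $G(u,u)=f(u)$. Let $L_1$ and $L_2$ be its Lipschitz constants in $u$ and $v$. We get an E-scheme as soon as $\lambda(L_1+L_2)\leq1/2$. The condition $\lambda\Lambda\leq1/2$ is enough for the schemes of Godunov and Engquist--Osher, and for the modified Lax--Friedrichs scheme ($Q=1/2$).
\end{ex}

\begin{ex}[a scheme without smoothing effect]\label{LF}\rm
The original Lax--Friedrichs scheme has $Q=1$. For every flux on $K=[-1,1]$, it admits the solution $u_j^n=(-1)^{j+n}$. So monotonicity alone gives no smoothing effect, and some restriction on $Q$ is needed. We do not treat the range $1/2<Q<1$.
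\end{ex}

For $0<s\leq1$ and a function $v$ on an interval $I$, we write as in \cite{BGJ}
$$TV^sv\{I\}=\sup\sum_{i}|v(x_i)-v(x_{i-1})|^{1/s},$$
where $x_0<x_1<\cdots$ runs over the finite increasing sequences of $I$. For $s=1$ we simply write $TV$.

\subsection{How to follow an oscillation backward in time?}

Fix $n$ and write $u_j=u_j^n$. Let $\tilde u$ be the continuous function which is affine on each $[j,j+1]$, with $\tilde u(j)=u_j$. Harten's coefficients \cite{Ha} are defined by
\begin{align*}
\lambda\,(f(u_j)-F_{j+1/2})&=\theta_j^+\,(u_{j+1}-u_j),\\
\lambda\,(f(u_{j+1})-F_{j+1/2})&=\theta_{j+1}^-\,(u_{j+1}-u_j),
\end{align*}
with $\theta_j^+=\theta_{j+1}^-=0$ if $u_j=u_{j+1}$. By \eqref{E} and \eqref{CFL} they are nonnegative, and
\begin{equation}\label{order}
j\leq j+2\theta_j^+\leq j+1-2\theta^-_{j+1}\leq j+1 .
\end{equation}
Therefore
\begin{equation}\label{half}
\tilde u(j\pm2\theta_j^\pm)=u_j\mp2\lambda\,(F_{j\pm1/2}-f(u_j)),
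\end{equation}
and $u_j^{n+1}$ is the mean of these two values. By continuity there is a smallest point $\xi_j$ such that
\begin{equation}\label{sample}
u_j^{n+1}=\tilde u(\xi_j),\qquad j-2\theta_j^-\leq\xi_j\leq j+2\theta_j^+ .
\end{equation}
The sequence $(\xi_j)$ is nondecreasing by \eqref{order}. In particular the scheme satisfies the maximum principle and does not increase the total variation.

\begin{lemma}\label{anc}
There are two nondecreasing maps $\phi^\pm=\phi_n^\pm:\Z\to\Z$ such that:
\begin{enumerate}
\item $|\phi^\pm(j)-\xi_j|<1$, and thus $|\phi^\pm(j)-j|\leq1$,
\item $u^n_{\phi^-(j)}\leq u_j^{n+1}\leq u^n_{\phi^+(j)}$,
\item if $u_l^{n+1}<u_g^{n+1}$, then $\phi^+(g)-\phi^-(l)$ is nonzero and has the sign of $g-l$.
\end{enumerate}
\end{lemma}

\pr if $\xi_j\in\Z$, set $\phi^\pm(j)=\xi_j$. If $\xi_j\in\,]i,i+1[$, set $(\phi^-(j),\phi^+(j))=(i,i+1)$ when $u_i\leq u_{i+1}$, and $(i+1,i)$ otherwise. These maps are nondecreasing and satisfy the first two properties.

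For the third one, $\phi^+(g)\neq\phi^-(l)$ by the second property. Assume that $l<g$, so that $\xi_l<\xi_g$. If $[\xi_l,\xi_g]$ contains an integer $i$, then $\phi^-(l)\leq i\leq\phi^+(g)$. Otherwise both points lie in the same interval $]i,i+1[$. The function $\tilde u$ must increase there, so $\phi^-(l)=i$ and $\phi^+(g)=i+1$. The case $l>g$ is symmetric.
\cqfd

\begin{definition}[paths and area]
The low path issued from the index $j$ at step $N$ is the sequence defined by $\gamma^N=j$ and $\gamma^n=\phi_n^-(\gamma^{n+1})$ for $0\leq n<N$. The high path is defined in the same way with $\phi_n^+$. For two paths $\gamma_1\leq\gamma_2$ issued at step $N$, the width and the area between them are
$$\rho_n=h\,(\gamma_2^n-\gamma_1^n),\qquad \Ar(\gamma_1,\gamma_2)=\tau\sum_{n=0}^N\rho_n .$$
\end{definition}

When we go backward in time, the solution does not increase along a low path and does not decrease along a high path. Two paths of the same type may merge but never cross. A low path and a high path stay strictly ordered if the low one starts from a strictly smaller value.

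\begin{remark}\label{sym}\rm
The class of E-solutions is invariant under the reflection $j\to-j$, with the fluxes $-f$ and $-F$. It is also invariant under $u\to-u$, with the fluxes $-f(-u)$ and $-F$, and this exchanges low and high paths. Both changes preserve \eqref{sample} and the properties listed in Lemma \ref{anc}. So each statement below has symmetric versions, which we use freely.
\end{remark}

\subsection{Some properties of the discrete primitive}

By \eqref{scheme}, there are numbers $V_j^n$ such that $V_j^n-V_{j-1}^n=h\,u_j^n$ and $V_j^{n+1}=V_j^n-\tau F^n_{j+1/2}$. For $k\in K$ we set
$$W_j^n(k)=V_j^n-k\,j\,h+t_n\,f(k).$$
Then $W_j^n(k)-t_nf(k)$ is affine in $k$, and
\begin{equation}\label{W}
W_j^n-W_{j-1}^n=h\,(u_j^n-k),\qquad W_j^{n+1}=W_j^n-h\,\lambda\,(F^n_{j+1/2}-f(k)).
\end{equation}

\begin{lemma}
For all $j$, $n$ and $k\in K$,
\begin{equation}\label{MP}
W_j^{n+1}\geq\tfrac12\min(W_{j-1}^n,W_j^n)+\tfrac12\min(W_j^n,W_{j+1}^n).
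\end{equation}
\end{lemma}

\pr by \eqref{W} we have to show, with $u=u_j^n$ and $v=u_{j+1}^n$, that
$$\lambda\,(F-f(k))\leq\tfrac12(u-k)_++\tfrac12(k-v)_+ .$$
If $u\leq k\leq v$, then $F\leq f(k)$ by \eqref{E}, or by \eqref{CFL} when $u=v$. If $v\leq k\leq u$, then
$$2\lambda\,(F-f(k))\leq\lambda\,\bigl(|F-f(u)|+|F-f(v)|\bigr)+\lambda\Lambda\,(u-v)\leq u-v .$$
When $k$ moves away from the interval with ends $u$ and $v$, the right hand side of the desired inequality grows at rate $1/2$, and the left hand side at rate at most $\lambda\Lambda\leq1/2$.
\cqfd

This maximum principle can be localized between two paths.

\begin{proposition}\label{mono}
Let $l$ be a low path and $g$ a high path, issued at step $N$, with $u^N_{l^N}<u^N_{g^N}$. Let $k\in[u^N_{l^N},u^N_{g^N}]$.
\begin{enumerate}
\item If $l<g$, then $\displaystyle\alpha^n(k)=\min_{l^n\leq j<g^n}W_j^n(k)$ is nondecreasing in $n$.
\item If $g<l$, then $\displaystyle\beta^n(k)=\max_{g^n\leq j<l^n}W_j^n(k)$ is nonincreasing in $n$.
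\end{enumerate}
\end{proposition}

\pr the reflection $j\to-j$ changes the sign of $W$, so we only prove the first statement. Fix $n<N$. We omit the superscript $n$ on $l$, $g$, $u$, $F$ and $W$. Since $u_l\leq k\leq u_g$, \eqref{W} gives $W_{l-1}\geq W_l$ and $W_g\geq W_{g-1}$. Thus
\begin{equation}\label{ext}
W_j\geq\alpha^n\qquad\mbox{for } l-1\leq j\leq g .
\end{equation}
Let $l^{n+1}\leq j<g^{n+1}$, so that $l-1\leq j\leq g$. We must show that $W_j^{n+1}\geq\alpha^n$. This follows from \eqref{ext} whenever the two minima in \eqref{MP} are reached at indices of $[l-1,g]$. By \eqref{W}, only two cases remain.

\begin{itemize}
\item $j=g$ and $u_{g+1}<k$. Then $g^{n+1}=g+1$ and $\phi^+(g+1)=g$, so $g+2\theta_g^+\leq\xi_{g+1}<g+1$. The function $\tilde u$ decreases on $[g,g+1]$. So \eqref{half} and \eqref{sample} give
$$\lambda\,(F_{g+1/2}-f(u_g))\leq\tfrac12(u_g-u_{g+1}^{n+1}).$$
We add $\lambda(f(u_g)-f(k))\leq\frac12(u_g-k)$ and use \eqref{W}. We obtain
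\begin{equation}\label{edge1}
W_g^{n+1}\geq W_{g-1}+\tfrac h2\,(u_{g+1}^{n+1}-k)\geq\alpha^n .
\end{equation}
\item $j=l-1$ and $u_{l-1}>k$. Then $l^{n+1}=l-1$ and $\phi^-(l-1)=l$, so $l-1<\xi_{l-1}\leq l-2\theta_l^-$. The function $\tilde u$ decreases on $[l-1,l]$, hence
$$\lambda\,(F_{l-1/2}-f(u_l))\leq\tfrac12(u_{l-1}^{n+1}-u_l).$$
We add $\lambda(f(u_l)-f(k))\leq\frac12(k-u_l)$ and obtain
\begin{equation}\label{edge2}
W_{l-1}^{n+1}\geq W_l+\tfrac h2\,(k-u_{l-1}^{n+1})\geq\alpha^n .
\end{equation}
\end{itemize}
\cqfd

For a compact interval $J\subset K$, let $d(J)$ be the distance in $L^\infty(J)$ from $f$ to the affine functions. Notice that $d(J)\leq\Lambda|J|$.

\begin{corollary}[mass of a peak]\label{mass}
Let $l<g<r$ be a low, a high and a low path issued at step $n$. Assume that $u^n_{l^n}\leq w$, $u^n_{r^n}\leq w$ and $u^n_{g^n}=w+a$, with $a>0$. Then for $0\leq m<n$,
$$(t_n-t_m)\,d([w,w+a])\leq h\sum_{l^m<j<r^m}(u_j^m-w)_+ .$$
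\end{corollary}

\pr let $k\in[w,w+a]$. Define $\alpha$ with the paths $l,g$ and $\beta$ with the paths $g,r$. At each step $\alpha\leq W_{g-1}\leq W_g\leq\beta$. By Proposition \ref{mono}, both $W^n_{g^n}(k)$ and $W^m_{g^m}(k)$ belong to $[\alpha^m(k),\beta^m(k)]$. By \eqref{W}, the length of this interval is a sum of terms $h(u_j^m-k)$ with distinct indices in $]l^m,r^m[$. Thus
\begin{equation}\label{gap}
|W^n_{g^n}(k)-W^m_{g^m}(k)|\leq\beta^m(k)-\alpha^m(k)\leq h\sum_{l^m<j<r^m}(u_j^m-w)_+ .
\end{equation}
It remains to notice that $W^n_{g^n}(k)-W^m_{g^m}(k)$ is the sum of $(t_n-t_m)f(k)$ and of an affine function of $k$.
\cqfd

\section{Smoothing effect for nonconvex fluxes}\label{sS}

We first quantify the nonlinearity of the flux. Then we show that peaks and expansion waves occupy a definite area. The smoothing effect follows by adding these areas.

\subsection{Flux with a finite degeneracy}

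\begin{definition}[degeneracy]
The degeneracy of $f$ on $K$ is the smallest integer $p\geq1$ such that $f'',\dots,f^{(p+1)}$ have no common zero in $K$.
\end{definition}

From now on we assume that $p$ is finite. Then $f''$ has finitely many zeros in $K$. The case $p=1$ is that of uniformly convex or concave fluxes. A flux with an inflection point has $p\geq2$, and $p=2$ for $f(u)=u^3$ on $[-1,1]$. The degeneracy is finite for every analytic flux which is not affine.

For a compact interval $J\subset K$ we set
$$\mu(J)=\int_J|f''|,\qquad \sigma(J)=\max\{|f''(k)|\,:\,k\in K,\ {\rm dist}(k,J)\leq|J|\}.$$
The quantities $d$, $\mu$ and $\sigma$ are nondecreasing with respect to inclusion.

\begin{lemma}\label{flux}
There is $c_0=c_0(f,K)>0$ such that, for every compact interval $J\subset K$ of positive length,
$$d(J)\geq c_0\,|J|^2\sigma(J),\qquad\sigma(J)\geq c_0\,|J|^{p-1},\qquad\mu(J)\geq c_0^2\,|J|^p .$$
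\end{lemma}

\pr let $J=[w,w+a]$ and $\omega=\sum_{i=2}^{p+1}|f^{(i)}(w)|\,a^{i-2}$. By compactness, $\omega\geq c\,a^{p-1}$ for $a\leq1$. Let $P$ be the Taylor polynomial of $f$ of degree $p+1$ at $w$. All norms are equivalent on the polynomials of degree at most $p+1$ modulo affine functions. By scaling, the distance in $L^\infty(J)$ from $P$ to the affine functions is comparable to $a^2\omega$. For the same reason, the maxima of $|P''|$ on $J$ and on $[w-a,w+2a]$ are comparable to $\omega$.

On $[w-a,w+2a]\cap K$ we have $f-P=O(a^{p+2})$ and $f''-P''=O(a^p)$, uniformly in $w$. So for $a$ less than some $a_0>0$, $d(J)$ is comparable to $a^2\omega$ and $\sigma(J)$ to $\omega$. For $a\geq a_0$, $d(J)$ and $\sigma(J)$ lie between two positive constants by monotonicity. This proves the first two inequalities. Comparing $f$ with one of its tangents gives $d(J)\leq|J|\,\mu(J)$, and the third one follows.
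\cqfd

\subsection{Area of an oscillation}

\begin{proposition}[area of a peak]\label{peak}
Let $n\geq1$ and $J=[w,w+a]$, with $a>0$. Let $l<r$ be two low paths issued at step $n$, such that
$$u^n_{l^n}\leq w,\qquad u^n_{r^n}\leq w,\qquad\max_{l^n<j<r^n}u_j^n\geq w+a .$$
Then
$$\Ar(l,r)\geq\frac{c_0}{36}\,t_n^2\,a\,\sigma(J)\geq\frac{c_0^2}{36}\,t_n^2\,a^p .$$
\end{proposition}

\pr for $m\leq n$, let $M_m=\max_{l^m<j<r^m}u_j^m-w$. The high path issued from a maximum point stays between $l$ and $r$, so $M_m\geq a$. The peak may have been much higher in the past, and we select a time at which its height varies slowly. Let $n_*$ maximize $m^2M_m$ over $1\leq m\leq n$. Set $t_*=t_{n_*}$, $M_*=M_{n_*}$ and $J_*=[w,w+M_*]\supset J$. Then
\begin{equation}\label{select}
t_*^2M_*\geq t_n^2\,a,\qquad M_m\leq4M_*\quad\mbox{for } n_*/2\leq m\leq n_* .
\end{equation}
We apply Corollary \ref{mass} at step $n_*$, with the high path issued from a maximum point. For $n_*/2\leq m<n_*$ it gives
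$$\tau\,(n_*-m)\,d(J_*)\leq4\,\rho_mM_* .$$
If $n_*\geq2$, the sum of $n_*-m$ over these values of $m$ is at least $n_*^2/9$. Therefore
\begin{equation}\label{star}
\Ar(l,r)\geq\frac{t_*^2}{36}\,\frac{d(J_*)}{M_*}\geq\frac{c_0}{36}\,t_*^2\,M_*\,\sigma(J_*).
\end{equation}
This also holds if $n_*=1$, because $\Ar(l,r)\geq\tau h\geq\tau^2\Lambda$. We conclude with \eqref{select} and Lemma \ref{flux}.
\cqfd

This proposition only sees the smaller side of a peak. The next one deals with a whole expansion wave, however small the two neighbouring waves are.

\begin{proposition}[area of an expansion wave]\label{fan}
Let $N\geq1$. Let $e<l<g<r$ be paths issued at step $N$, where $e,g$ are high and $l,r$ are low. Assume that
$$u^N_{e^N}>u^N_{l^N}=w_1,\qquad u^N_{g^N}=w_2>u^N_{r^N},\qquad w_1<w_2,$$
and that $f$ is convex on $J=[w_1,w_2]$. Then
$$\Ar(e,r)\geq\frac{c_0}{144}\,t_N^2\,\mu(J).$$
\end{proposition}

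\pr let $a=w_2-w_1$. If $N=1$, then $\Ar(e,r)\geq\tau^2\Lambda\geq\tau^2d(J)/a\geq c_0\tau^2\mu(J)$. So we assume $N\geq2$.

\medskip\noindent{\bf First case -} At some step $n\in[N/2,N]$, we have $u_j^n\geq w_2+a$ for an index $j\in\,]l^n,r^n[$. We apply Proposition \ref{peak} at this step, with the interval $J'=[w_2,w_2+a]$. Since $a\,\sigma(J')\geq\mu(J)$ and $t_n\geq t_N/2$, the result follows. The same argument applies between $e$ and $g$ if $u_j^n\leq w_1-a$ for some $n\in[N/2,N]$ and $j\in\,]e^n,g^n[$.

\medskip\noindent{\bf Second case -} For all $n\in[N/2,N]$,
\begin{equation}\label{tame}
u_j^n\leq w_2+a\ \mbox{ on }[l^n,r^n],\qquad u_j^n\geq w_1-a\ \mbox{ on }[e^n,g^n].
\end{equation}
Let $w_0=(w_1+w_2)/2$ and $\delta=\frac12(f(w_1)+f(w_2))-f(w_0)$. The gap between the chord and the graph of $f$ is concave and nonnegative on $J$, so it is at most $2\delta$. Hence $\delta\geq d(J)\geq c_0\,a\,\mu(J)$. We set
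$$\beta_1^n=\max_{e^n\leq j<l^n}W_j^n(w_1),\quad\alpha^n=\min_{l^n\leq j<g^n}W_j^n(w_0),\quad\beta_2^n=\max_{g^n\leq j<r^n}W_j^n(w_2).$$
By Proposition \ref{mono}, the quantity $\Theta_n=\frac12(\beta_1^n+\beta_2^n)-\alpha^n$ is nonincreasing.

Let $n\in[N/2,N]$, let $i$ be an index where $\alpha^n$ is reached, and let $\rho_n=h(r^n-e^n)$. We have
\begin{align*}
\tfrac12\bigl(W_i^n(w_1)+W_i^n(w_2)\bigr)-\alpha^n&=t_n\,\delta,\\
\beta_2^n-W_i^n(w_2)&=\max_{g^n\leq i'<r^n}\ h\sum_{i<j\leq i'}(u_j^n-w_2),\\
\beta_1^n-W_i^n(w_1)&=\max_{e^n\leq i'<l^n}\ h\sum_{i'<j\leq i}(w_1-u_j^n).
\end{align*}
By \eqref{tame}, the last two quantities are at most $a\rho_n$. They are at least $-2a\rho_n$, as we see by taking $i'=g^n$ and $i'=l^n-1$ respectively. Thus $|\Theta_n-t_n\delta|\leq2a\rho_n$. Since $\Theta_n$ is nonincreasing,
$$|t_n-t_m|\,\delta\leq2a\,(\rho_m+\rho_n)\qquad\mbox{for } m,n\in[N/2,N].$$
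There are $P=\lfloor N/2\rfloor+1$ integers in this range. Summing over all pairs gives $\tau\delta(P^3-P)/3\leq4aP\sum_n\rho_n$. As $P^2-1\geq N^2/4$, we find
$$\Ar(e,r)\geq\frac{t_N^2\,\delta}{48\,a}\geq\frac{c_0}{48}\,t_N^2\,\mu(J).$$
\cqfd

\subsection{Smoothing effect}

\begin{theorem}[mesh independent $BV^s$ smoothing effect]\label{main}
Let $f\in C^\infty(K)$ have a finite degeneracy $p$, and let $s=1/p$. There is a constant $C$, depending only on $f$ and $K$, with the following property. For every E-solution, every $T=t_N>0$ and every interval $I$ of length $L$,
$$TVf'(u_h(T,\cdot))\{I\}+TV^su_h(T,\cdot)\{I\}\leq C\left(\frac1\lambda+\frac LT\right).$$
\end{theorem}

\begin{remark}\rm
The exponent is optimal. For $p\geq2$, a uniform bound in $BV^{s'}$ with $s<s'\leq1$ would contradict the lower bound of Theorem \ref{entropy}, because of Lemma \ref{count}.
\end{remark}

\begin{remark}\rm
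Monotone schemes converge to the entropy solution of \eqref{scl} \cite{CM}, and both variations are lower semicontinuous. So the theorem also gives a new proof of the regularity obtained in \cite{Ch,Ma} for these fluxes.
\end{remark}

\pr let $j_-\leq j\leq j_+$ be the indices of the cells which meet $I$. We may assume that $u^N$ is not constant on them. Choose $j_-=j_0<j_1<\cdots<j_R=j_+$ such that $u^N$ is monotone on each $[j_{i-1},j_i]$ and the values $z_i=u^N_{j_i}$ go strictly up and down alternately. We call $[j_{i-1},j_i]$ the $i$-th wave, and we denote by $J_i$ the interval with ends $z_{i-1}$ and $z_i$.

Let $\Phi$ be a primitive of $|f''|$. Then $TV\Phi(u_h(T,\cdot))\{I\}=\sum_i\mu(J_i)$. Moreover, by Lemma \ref{flux},
$$|f'(u)-f'(v)|\leq|\Phi(u)-\Phi(v)|,\qquad c_0^2\,|u-v|^p\leq|\Phi(u)-\Phi(v)|.$$
So it is enough to bound $\sum_i\mu(J_i)$. The same passage from a $BV$ bound to a $BV^s$ bound, through a H\"older inverse function, is used in \cite{BGJ}.

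A path moves by at most one cell at each step. Thus, for any ordered family of paths issued from $[j_-,j_+]$ at step $N$, the areas between consecutive paths add up to at most
\begin{equation}\label{A0}
\Ar_0=2T\,(L+3T/\lambda).
\end{equation}
We say that the $i$-th wave is \emph{crossing} if $f''$ vanishes in the interior of $J_i$. Otherwise $\mu(J_i)=|f'(z_i)-f'(z_{i-1})|$, and the wave is \emph{expansive} or \emph{compressive} according to whether $f'(z_i)-f'(z_{i-1})$ is positive or negative. Let $S_{cr}$, $S_{ex}$ and $S_{co}$ be the sums of $\mu(J_i)$ over the three types.

\medskip\noindent{\bf First step - Expansive waves.} From each $j_i$ we issue a path $\gamma_i$, which is high if $z_i$ is a local maximum of the sequence and low otherwise. These paths are strictly ordered. An expansive wave is either increasing with $f$ convex on $J_i$, or decreasing with $f$ concave on $J_i$. For $2\leq i\leq R-1$, Proposition \ref{fan} and Remark \ref{sym} give
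$$c_0\,T^2\mu(J_i)\leq144\,\Ar(\gamma_{i-2},\gamma_{i+1}).$$
The sum of these areas is at most $3\Ar_0$. Taking the first and last waves into account, we get $S_{ex}\leq2\mu(K)+C\Ar_0/T^2$.

\medskip\noindent{\bf Second step - Crossing waves.} Let $w$ be a zero of $f''$. We call excursion a maximal block $E$ of consecutive indices of $[j_-,j_+]$ on which $u^N>w$, and we set $J_E=[w,\max_Eu^N]$.

At most two excursions contain $j_-$ or $j_+$. Each of the others lies between two neighbouring indices where $u^N\leq w$. By Proposition \ref{peak}, the area between the low paths issued from these two indices is at least $c_0T^2\mu(J_E)/36$. Low paths do not cross, so
$$\sum_E\mu(J_E)\leq2\mu(K)+C\Ar_0/T^2 .$$
If $w$ is interior to $J_i$, the upper end of the $i$-th wave lies in an excursion $E$ and its lower end does not. Then $J_i\cap[w,+\infty[\,\subset J_E$. Each excursion occurs in this way for at most two waves, the one which enters it and the one which leaves it. The parts $J_i\cap\,]-\infty,w]$ are treated symmetrically. Summing over the finitely many zeros of $f''$, we get $S_{cr}\leq C(1+\Ar_0/T^2)$.

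\medskip\noindent{\bf Third step - Compressive waves.} The sum of all the differences $f'(z_i)-f'(z_{i-1})$ equals $f'(z_R)-f'(z_0)\geq-\mu(K)$. Hence $S_{co}\leq\mu(K)+S_{ex}+S_{cr}$.

\medskip
Altogether $\sum_i\mu(J_i)\leq C(1+1/\lambda+L/T)$. Finally $1\leq1/(2\Lambda\lambda)$, and the theorem follows.
\cqfd

\subsection{Asymptotic behavior of numerical solutions}

The same estimates give decay rates for large time, again uniform in the mesh size. They extend the classical rates of Lax \cite{L57}, which correspond to $p=1$.

\begin{theorem}[decay for large time]
Consider an E-solution, and let $n\geq1$.
\begin{enumerate}
\item If $0\in K$ and $u^0$ has a finite support, then
$$\sup_j|u_j^n|\leq\left(\frac{\|u_h(0,\cdot)\|_{L^1}}{c_0^2\,t_n}\right)^{1/(p+1)}.$$
\item If the solution and the numerical fluxes are periodic in $j$, with period $L/h$, then
$$\max_ju_j^n-\min_ju_j^n\leq\left(\frac{72\,L}{c_0^2\,t_n}\right)^{1/p}.$$
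\end{enumerate}
\end{theorem}

\pr in the first case $u^n$ has a finite support. If $a=\max u^n>0$, we apply Corollary \ref{mass} with $w=0$, $m=0$ and two low paths issued on either side of the support. Lemma \ref{flux} gives $c_0^2t_na^{p+1}\leq\|u_h(0,\cdot)\|_{L^1}$. The minimum is treated symmetrically.

In the second case, the maps built in Lemma \ref{anc} commute with the translation by one period. Consider the low paths issued from two minimum points one period apart. The area between them is $\tau(n+1)L\leq2t_nL$, and Proposition \ref{peak} concludes the proof.
\cqfd

\section{Kolmogorov entropy of numerical solutions}\label{sK}

In this section $T$, $L$ and $\lambda$ are fixed and $h=T/(\lambda N)$, with $N\geq1$. Unless otherwise stated, constants depend only on $f$, $K$, $T$, $L$ and $\lambda$. For a given E-scheme, let
$$\Scal_h=\{u_h(T,\cdot)|_{[0,L]}\ :\ u^0\in K^\Z\}.$$
The entropy $H_\eps(\Scal_h)$ is the logarithm in base $2$ of the least number of closed balls of radius $\eps$ in $L^1(0,L)$ which cover $\Scal_h$.

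\subsection{Upper and lower bounds}

\begin{theorem}[entropy of an E-scheme]\label{entropy}
Let $f$ have a finite degeneracy $p$. There are positive constants $c$, $C$ and $\eps_0$ such that, for every E-scheme and every $N\geq1$,
\begin{align*}
H_\eps(\Scal_h)&\leq C\,\eps^{-p}\qquad\mbox{for } 0<\eps\leq1,\\
H_\eps(\Scal_h)&\geq c\,\eps^{-p}\qquad\mbox{for } h^{1/(2p)}\leq\eps\leq\eps_0 .
\end{align*}
\end{theorem}

\begin{remark}\rm
One can also work in $L^1(\R)$ with data supported in a fixed interval $[-L_0,L_0]$, assuming $0\in K$. The upper bound still holds, since the support spreads at speed at most $1/\lambda$. The lower bound holds for three-point schemes when $L_0>T/\lambda$. Indeed the solution at time $T$ on a small interval around the origin then depends only on the datum in $[-L_0,L_0]$, if $h$ is small.
\end{remark}

We need the following estimate. It is known (see \cite{CDN}), and we include the short proof.

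\begin{lemma}\label{count}
Let $r\geq1$, $B\geq1$ and $0<\eps\leq1$. The set of functions $v:[0,L]\to K$ with $TV^{1/r}v\{[0,L]\}\leq B$ has an $\eps$-entropy at most $C(r,K,L)\,B\,\eps^{-r}$.
\end{lemma}

\pr let $\eta=\eps/(2L+1)$ and $P=\lceil B\eta^{-r}\rceil$. Cut $[0,L]$ into $P$ equal intervals $[x_i,x_{i+1}]$, and let $o_i$ be the oscillation of $v$ on $[x_i,x_{i+1}]$. Then $\sum o_i^r\leq B$, so $\sum o_i\leq P\eta$ by H\"older's inequality. Let $k_i=\lfloor v(x_i)/\eta\rfloor$. The step function with values $\eta k_i$ is within $2L\eta\leq\eps$ of $v$ in $L^1$. It is determined by the vector $(k_1,k_2-k_1,\dots,k_P-k_{P-1})\in\Z^P$, whose $\ell^1$ norm is at most $C_1P$ for some integer $C_1=C_1(K)$. There are at most $2^P\binom{(C_1+1)P}{P}\leq2^{(C_1+2)P}$ such vectors.
\cqfd

\noindent{\bf\textit{Proof of Theorem \ref{entropy}: }}the upper bound follows from Theorem \ref{main} and Lemma \ref{count}. For the lower bound we use, as in \cite{AGN19}, oscillations of amplitude $a$ and wavelength of order $a^p$ near a most degenerate state.

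\medskip\noindent{\bf First step - The data.} By the definition of $p$, there is $w\in K$ such that, with $b=f'(w)$,
$$|f(u)-f(w)-b\,(u-w)|\leq C\,|u-w|^{p+1}\qquad\mbox{on }K.$$
Let $a=(1+200/L)\,\eps$, $\ell=B\,a^p$ and $P=\lfloor L/\ell\rfloor$. The large constant $B$ is fixed below, and $\eps_0$ is chosen small after $B$. Thus we may assume that $\ell\leq L$, so that $P\ell\geq L/2$, and that $h/\ell$ is small, since $h\leq a^{2p}$. Up to the symmetry $u\to-u$, we may also assume $[w,w+a]\subset K$.

For $\zeta\in\{0,1\}^P$, set $u_j^0=w+a\zeta_i$ if $jh+bT\in[(i-1)\ell,i\ell[$ with $1\leq i\leq P$, and $u_j^0=w$ otherwise. At every step, the solution takes its values in $[w,w+a]$ and its total variation is at most $2aP$.

\medskip\noindent{\bf Second step - The scheme preserves local means.} Fix $\psi\in C_c^\infty(]\frac14,\frac34[)$ with $0\leq\psi\leq3$ and $\int\psi=1$. Let
$$\psi_{i,j}^n=\psi\left(\frac{jh+b(T-t_n)}{\ell}-i+1\right),\qquad Y_i^n=h\sum_j(u_j^n-w)\,\psi_{i,j}^n .$$
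By \eqref{CFL}, we have $F^n_{j+1/2}-f(w)=b\,(u_j^n-w)+E_j^n$, where
$$|E_j^n|\leq Ca^{p+1}+\frac{|u^n_{j+1}-u_j^n|}{2\lambda}.$$
A summation by parts gives
\begin{align*}
Y_i^{n+1}-Y_i^n={}&h\sum_j(u_j^n-w)\Bigl[\psi_{i,j}^{n+1}-\psi_{i,j}^n+\lambda b\,(\psi_{i,j+1}^{n+1}-\psi_{i,j}^{n+1})\Bigr]\\
&+\tau\sum_jE_j^n\,(\psi_{i,j+1}^{n+1}-\psi_{i,j}^{n+1}).
\end{align*}
The bracket is $O(h^2/\ell^2)$ and the last difference is $O(h/\ell)$. For each $i$, at most $\ell/h$ indices $j$ contribute, and these sets of indices are disjoint for different $i$. Summing over $i$ and $n$, we obtain
$$\sum_i|Y_i^N-Y_i^0|\leq CNP\left(\tau a^{p+1}+\frac{a\,h^2}{\ell}\right)\leq C\,a\,\ell P\left(\frac1B+\frac1{B^2}\right).$$
We fix $B$ so that this is at most $a\ell P/32$.

\medskip\noindent{\bf Third step - Counting.} We have $Y_i^0=a\zeta_i\,h\sum_j\psi^0_{i,j}$, and $h\sum_j\psi^0_{i,j}\geq\ell/2$. Let $\zeta$ and $\zeta'$ differ in at least $P/4$ places. The corresponding solutions $u_h$ and $u_h'$ satisfy
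$$3\,\|u_h(T,\cdot)-u_h'(T,\cdot)\|_{L^1(0,L)}\geq\frac{a\ell P}8-\frac{a\ell P}{16}\geq\frac{aL}{32}>6\,\eps .$$
By Hoeffding's inequality, a Hamming ball of radius $P/4$ contains at most $2^Pe^{-P/8}$ points. So there are at least $e^{P/8}$ sequences at mutual distances at least $P/4$, and no ball of radius $\eps$ contains two of the corresponding solutions. Hence $H_\eps(\Scal_h)\geq P/8\geq c\,\eps^{-p}$.
\cqfd

\subsection{Resolution of viscous schemes}

\begin{definition}[uniformly viscous scheme]
An E-scheme is uniformly viscous, with constant $q>0$, if at each interface $\lambda\,|F-f(k)|\geq q\,|v-u|$ for all $k$ between $u$ and $v$.
\end{definition}

For instance, the modified Lax--Friedrichs scheme is uniformly viscous when $\lambda\Lambda<1/2$, with $q=\frac14-\frac{\lambda\Lambda}2$.

\begin{theorem}[limit of resolution]\label{viscous}
Let $f$ have a finite degeneracy $p\geq2$, and let $a_h=h^{1/(2p)}$. For a uniformly viscous E-scheme, there is a constant $C$, which also depends on $q$, such that for all data and $0<\eps\leq1$,
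$$TVu_h(T,\cdot)\{[0,L]\}\leq C\,a_h^{1-p},\qquad H_\eps(\Scal_h)\leq C\left(\frac{\eps}{a_h}\right)^{p-1}\eps^{-p}.$$
\end{theorem}

\begin{remark}\rm
So the lower bound of Theorem \ref{entropy} fails as soon as $\eps$ is much smaller than $a_h$. For the cubic flux on $[-1,1]$, such a scheme has the entropy $\eps^{-2}$ of the exact solutions down to the accuracy $h^{1/4}$, and not beyond.
\end{remark}

\pr the second inequality follows from the first one and Lemma \ref{count} with $r=1$. To prove the first one, we improve Proposition \ref{peak} for small amplitudes.

\medskip\noindent{\bf First step - Viscosity raises $\alpha$.} Consider a peak of height $a$ at step $N$, with the notation of Proposition \ref{peak} and its proof. Let $g$ be the high path issued from a maximum point at step $n_*$, and define $\alpha^n(k)$ with $l$ and $g$, for $k\in J_*$.

Fix $n<n_*$. For $l^n\leq i<g^n$, let $I_i$ be the interval of those $k\in J_*$ for which $\alpha^n(k)=W_i^n(k)$. These intervals cover $J_*$ and have disjoint interiors. Assume that $|I_i|>0$. For $j\in[l^n-1,g^n]$ with $j\neq i$, the function $W_j^n-W_i^n$ is affine in $k$, with a slope at least $h$ in absolute value. It is nonnegative on $I_i$ by \eqref{ext}. This has two consequences: $I_i\subset[u_i^n,u_{i+1}^n]$, and $W_j^n\geq\alpha^n+h|I_i|/4$ on the middle half of $I_i$.

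Let $k$ belong to this middle half, and let $l^{n+1}\leq j<g^{n+1}$.
\begin{itemize}
\item If $j=i$, then \eqref{E}, \eqref{W} and the uniform viscosity give $W_j^{n+1}\geq\alpha^n+q\,h|I_i|$.
\item If $j$ is one of the two exceptional indices in the proof of Proposition \ref{mono}, then \eqref{edge1} or \eqref{edge2} gives $W_j^{n+1}\geq\alpha^n+h|I_i|/8$. Indeed $k$ is at distance at least $|I_i|/4$ from the ends of $J_*$.
\item In the other cases, the two minima in \eqref{MP} are reached in $[l^n-1,g^n]$, and at most one of them is reached at $i$. Again $W_j^{n+1}\geq\alpha^n+h|I_i|/8$.
\end{itemize}
There are at most $\rho_n/h$ intervals $I_i$, and $\alpha^{n+1}\geq\alpha^n$ everywhere on $J_*$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{raise}
\int_{J_*}(\alpha^{n+1}-\alpha^n)\,dk\geq c\,h\sum_i|I_i|^2\geq c\,\frac{h^2M_*^2}{\rho_n}.
\end{equation}

\medskip\noindent{\bf Second step - Area of a small peak.} Let $n_*/2\leq m<n_*$. By Proposition \ref{mono}, \eqref{gap} and \eqref{select}, we have $\alpha^{n_*}-\alpha^m\leq\beta^m-\alpha^m\leq4\rho_mM_*$ on $J_*$. Let $S=\Ar(l,r)/\tau$. Summing \eqref{raise} and using the Cauchy--Schwarz inequality again, we find
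$$\rho_m\geq c\,h^2\sum_{n=m}^{n_*-1}\frac1{\rho_n}\geq c\,h^2\,\frac{(n_*-m)^2}{S}.$$
Summing over $m$ gives $S^2\geq c\,h^2n_*^3$. This bound is trivial if $n_*=1$. Together with \eqref{select}, \eqref{star} and Lemma \ref{flux}, it yields
$$\Ar(l,r)\geq c\,h^{1/2}\,t_*^{3/2},\qquad\Ar(l,r)\geq c\,t_*^2M_*^p\geq c\,t_*^{2-2p}a^p .$$
The geometric mean of these two bounds, with weight $3/(4p-1)$ on the second one, does not contain $t_*$. Since $h^{1/2}=a_h^p$, it reads
\begin{equation}\label{small}
\Ar(l,r)\geq c\,a_h^p\left(\frac a{a_h}\right)^\kappa,\qquad\kappa=\frac{3p}{4p-1}<1 .
\end{equation}

\medskip\noindent{\bf Third step - Counting.} Consider the subsequences of $(u_j^N)$, on the cells which meet $[0,L]$, that go up and down alternately with all steps of size at least $a$. Let $\nu(a)$ be the largest number of steps of such a subsequence. A subsequence with $\nu$ steps has at least $(\nu-2)/2$ interior maxima. We issue low paths from its minima. By \eqref{A0}, Proposition \ref{peak} and \eqref{small},
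$$\nu(a)\leq2+C\min\bigl(a^{-p},\,a_h^{\kappa-p}a^{-\kappa}\bigr).$$

We now check the elementary inequality $TVu_h(T,\cdot)\{[0,L]\}\leq\int_0^{|K|}\nu(a)\,da$. Start from the alternating sequence $(z_i)$ of the proof of Theorem \ref{main}, and repeatedly remove a smallest step, of size $y$. If it is the first or the last step, delete its outer end. One step disappears and the variation decreases by $y$. Otherwise delete both its ends. Three steps merge into one of size at least $y$, so two steps disappear and the variation decreases by $2y$. Thus the variation is the sum of the removed sizes, counted once or twice. These sizes are nondecreasing. The number of those which are at least $a$ equals the number of steps left when all the smaller ones are gone, so it is at most $\nu(a)$. Integrating in $a$ gives the inequality.

Finally, since $\kappa<1<p$ and $a_h$ is bounded,
$$TVu_h(T,\cdot)\{[0,L]\}\leq C+C\,a_h^{\kappa-p}\int_0^{a_h}a^{-\kappa}\,da+C\int_{a_h}^{+\infty}a^{-p}\,da\leq C\,a_h^{1-p}.$$
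\cqfd

\end{document}
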